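\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Affine vexillary permutations]{Equality of affine Schur functions
and affine Stanley symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tS}{\widetilde{S}_n}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\ov}{\overline}
\newcommand{\id}{\mathrm{id}}
\begin{document}

\begin{abstract}
We determine when an affine Stanley symmetric function $\tF_w$ is a
single affine Schur function, and we list all the permutations $w$ which
give any prescribed one. This solves Lam's problem on affine vexillary
permutations.
\end{abstract}

\maketitle

\section{Introduction}

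Affine Stanley symmetric functions were introduced by Lam \cite{La1}. They
count reduced factorizations in the affine symmetric group, and they
include the ordinary Stanley symmetric functions, the cylindric Schur
functions and the affine Schur functions. The last of these, also called
dual $k$-Schur functions, represent the Schubert classes in the cohomology
of the affine Grassmannian, and every $\tF_w$ is a nonnegative combination
of them \cite{La2}. Lam called $w$ \emph{affine vexillary} if this
combination has just one term, and asked which permutations have this
property \cite[Problem 1]{La1}. The question is raised again in
\cite[\S3.7]{La3} and in \cite[Chapter 3]{Book}.

The corresponding finite questions have been answered. A Stanley symmetric
function is a Schur function exactly when the permutation avoids $2143$
\cite{St,LS}, and such permutations are described by their shapes and
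flags \cite{Ma} or by their essential sets \cite{Fu}. Billey and T.~K.~Lam
treated signed permutations \cite{BL}. Skew shapes were treated by van
Willigenburg \cite{Wi} and shifted skew shapes by Salmasian \cite{Sa}. In
the affine case Lam found two extreme terms of $\tF_w$, which must coincide
if $w$ is affine vexillary. We know of no earlier characterization. We will
see that this necessary condition is not sufficient, and that no list of
forbidden patterns can work. Here we give two necessary and sufficient
conditions (Theorem \ref{main}), and we parametrize all solutions of
$\tF_w=\tF_\kappa$ for each affine Schur function $\tF_\kappa$
(Theorem \ref{list}).

The method is taken from \cite{Sa}. There a diagram is stripped greedily,
one border layer at a time. Each layer shortens every diagonal by one box,
and the classification comes from asking how consecutive layers can fit
together. We strip an affine permutation in the same way. The greedy
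factorization itself appears in \cite[Theorem 13]{La1} and was studied by
Denton \cite{De}. What we add is that one layer lowers all the positive
values of the rank function by one. This determines the intersection of
all the cores which occur in $\tF_w$ (Theorem \ref{base}). For skew Schur
functions that intersection was found by Gutschwager \cite{Gu}.

Lam's problem also asks when $\tF_w$ is a skew affine Schur function, and
when it is a cylindric Schur function. Morse and Schilling showed that the
former always holds \cite{MS}. We settle the latter for every $w$ in which
each integer takes part in an inversion. For the other $w$ the function
$\tF_w$ is an ordinary Stanley symmetric function. One is then led back to
the finite question, studied in \cite{BJS}, of when it is a skew Schur
function, and we do not treat that question.

Section \ref{defs} contains the definitions and the known results that we
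use. The theorems are stated and proved in Section \ref{result}.

\section{Affine Stanley symmetric functions and cores}\label{defs}

Fix $n\geq3$. For an integer $x$, let $\ov{x}\in\{0,\ldots,n-1\}$ be its
remainder modulo $n$. A \emph{class} is a residue class modulo $n$.

The group $\tS$ consists of the bijections $w:\ZZ\to\ZZ$ such that
$w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. We write
$w=[w(1),\ldots,w(n)]$. The generator $s_i$ exchanges $j$ and $j+1$ for all
$j$ in the class of $i$. An \emph{inversion} of $w$ is a pair $i<j$ with
$w(i)>w(j)$, and the length $\ell(w)$ is the number of inversions up to
translation by multiples of $n$. A product is \emph{reduced} if the lengths
of its factors add up to its length. Recall that $w=w'v$ is reduced if and
only if every inversion of $v$ is an inversion of $w$.

An element is \emph{cyclically decreasing} if it is a product of fewer than
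$n$ distinct generators in which $s_{i+1}$ precedes $s_i$ whenever both
occur. Such an element is a product of commuting runs $s_js_{j-1}\cdots s_i$.
This run sends $i$ to $j+1$ and lowers each of $i+1,\ldots,j+1$ by one. The
inverses of these elements are called \emph{cyclically increasing}. The
affine Stanley symmetric function of $w$ is
$$
\tF_w=\sum x_1^{\ell(v_1)}x_2^{\ell(v_2)}\cdots,
$$
summed over the reduced factorizations $w=v_1v_2\cdots$ into cyclically
decreasing elements, the identity being allowed as a factor.

We identify a partition $\kappa$ with its set of boxes $(a,b)$, where $a$
is the row and $b$ is the column. The \emph{content} of $(a,b)$ is $b-a$,
and a \emph{corner} is a box which is last in both its row and its column.
We call $\kappa$ an \emph{$n$-core} if no box has hook length $n$. Let
$\eta_a$ be the number of boxes in row $a$ with hook length less than $n$,
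and put $\|\kappa\|=\eta_1+\eta_2+\cdots$. Let $\kappa^-$ be $\kappa$ with
its first row deleted. If $\kappa$ is an $n$-core then so is $\kappa^-$,
and $\|\kappa^-\|=\|\kappa\|-\eta_1$.

Put $m_a=\kappa_a-a+1$ and $M(\kappa)=\{m_1>m_2>\cdots\}$. The boxes in row
$a$ correspond to the integers $m<m_a$ outside $M(\kappa)$, with hook
lengths $m_a-m$. So $\kappa$ is an $n$-core if and only if
$M(\kappa)-n\subseteq M(\kappa)$.

\begin{lemma}\label{core}
If $\kappa$ is a nonempty $n$-core then $n>\eta_1\geq\eta_2\geq\cdots$,
$\eta_1\geq1$, and
$$
\kappa_1=\eta_1+\kappa_{n+1-\eta_1}.
$$
\end{lemma}

\begin{proof}
Write $M=M(\kappa)$. The number of integers in $(m-n,m]$ outside $M$ is a
weakly increasing function of $m$, and at $m=m_a$ it equals $\eta_a$. The
last row of $\kappa$ has a box of hook length $1$. This gives the
inequalities. The interval $(m_1-n,m_1]$ contains $n-\eta_1$ elements of
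$M$, and $m_1-n\in M$. Hence $m_1-n=m_{n+1-\eta_1}$, which is the stated
formula.
\end{proof}

A permutation $u\in\tS$ is \emph{Grassmannian} if $u(1)<\cdots<u(n)$. Its
\emph{core} is the partition $\kappa$ with
$M(\kappa)=\{u(i):i\leq0\}$. We then write $\tF_\kappa=\tF_u$. These are the
\emph{affine Schur functions}. The following facts are known; see also
\cite{Book}.

\begin{enumerate}
\item[(F1)] Taking the core is a bijection from the Grassmannian
permutations to the $n$-cores. It carries length to $\|\kappa\|$ and Bruhat
order to containment \cite{Las,LM}. In particular, if
$\kappa\subsetneq\nu$ are $n$-cores then $\|\kappa\|<\|\nu\|$.

\item[(F2)] $\tF_w$ is symmetric of degree $\ell(w)$, and its
lexicographically largest monomial has coefficient $1$ \cite{La1}.

\item[(F3)] For $0\leq\alpha_i,\beta_j<n$, the Hall inner product
$$
\langle e_{\beta_1}\cdots e_{\beta_b}h_{\alpha_1}\cdots h_{\alpha_a},
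\tF_w\rangle
$$
is the number of reduced factorizations $w=y_1\cdots y_bv_1\cdots v_a$ in
which $y_j$ is cyclically increasing of length $\beta_j$ and $v_i$ is
cyclically decreasing of length $\alpha_i$. Indeed, in the affine
nilCoxeter algebra $h_r$ and $e_r$ are realized as the sums of the
cyclically decreasing and the cyclically increasing elements of length $r$
\cite{La1}.

\item[(F4)] The $\tF_\nu$ are linearly independent, and
$\tF_w=\sum_\nu g_{w\nu}\tF_\nu$ with nonnegative integers $g_{w\nu}$. The
sum is over the $n$-cores with $\|\nu\|=\ell(w)$ \cite{La1,La2}.
\end{enumerate}

Next we attach a partition to an arbitrary $w\in\tS$. A \emph{cut} is a
pair of integers $(p,q)$. Put
$$
A_w(p,q)=\{i\leq p:w(i)>q\},\qquad B_w(p,q)=\{i>p:w(i)\leq q\},
$$
and let $a_w(p,q)$ and $b_w(p,q)$ be the cardinalities of these sets. The
pair $(a_w(p,q),b_w(p,q))$ is the \emph{size} of the cut. We have
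\begin{equation}\label{content}
b_w(p,q)-a_w(p,q)=q-p,
\end{equation}
since this holds for the identity and is preserved when $w$ is multiplied
by a generator. The \emph{translates} of $(p,q)$ are the cuts
$(p+jn,q+jn)$, $j\in\ZZ$. They all have the same size.

\begin{definition}
The \emph{shape} $\kappa(w)$ is the set of boxes $(a,b)$ such that
$1\leq a\leq a_w(p,q)$ and $1\leq b\leq b_w(p,q)$ for some cut $(p,q)$.
\end{definition}

Each element of $A_w(p,q)$ forms an inversion with each element of
$B_w(p,q)$. So $\kappa(w)$ is a finite Young diagram, and it is empty only
for $w=\id$.

\begin{definition}
A cut $(p,q)$ is \emph{upper} if $p$ and $w^{-1}(q+1)$ lie in $A_w(p,q)$.
It is \emph{lower} if $p+1$ and $w^{-1}(q)$ lie in $B_w(p,q)$. It is
\emph{essential} if it is both upper and lower.
\end{definition}

The essential cuts form Fulton's essential set \cite{Fu} of the infinite
permutation $w$. There are finitely many of them up to translation. Note
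that
\begin{equation}\label{upper}
\begin{aligned}
(p,q)\text{ is upper}&\iff a_w(p-1,q)=a_w(p,q+1)=a_w(p,q)-1,\\
(p,q)\text{ is lower}&\iff a_w(p+1,q)=a_w(p,q-1)=a_w(p,q).
\end{aligned}
\end{equation}
Passing from $w$ to $w^{-1}$ and from $(p,q)$ to $(q,p)$ exchanges the two
entries of the size, and it exchanges upper and lower cuts. In particular
$\kappa(w^{-1})$ is the transpose of $\kappa(w)$.

\begin{example}\label{running}
Let $n=5$ and $w=[5,-2,4,2,6]$, so that $\ell(w)=7$. Up to translation the
essential cuts are $(1,4)$, $(3,3)$ and $(1,-2)$. Their sizes are $(1,4)$,
$(2,2)$ and $(4,1)$, and $\kappa(w)$ is the partition $(4,2,1,1)$.
\end{example}

\begin{lemma}\label{cuts}
Let $w\in\tS$.
\begin{enumerate}
\item[(i)] If $A_w(p,q)$ and $B_w(p,q)$ are nonempty, there is an essential
cut $(p^*,q^*)$ with $A_w(p^*,q^*)\supseteq A_w(p,q)$ and
$B_w(p^*,q^*)\supseteq B_w(p,q)$. Every corner of $\kappa(w)$ is the size
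of some cut, and every such cut is essential.
\item[(ii)] The essential cuts and their sizes determine $w$.
\item[(iii)] If $w$ is Grassmannian then $\kappa(w)$ is its core.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $(p,q)$ is not upper, then moving to one of $(p-1,q)$, $(p,q+1)$
keeps $A_w$ and adds an element to $B_w$. If it is not lower, then moving
to one of $(p+1,q)$, $(p,q-1)$ keeps $B_w$ and adds an element to $A_w$.
Since $\kappa(w)$ is finite, such moves end at an essential cut. If the
size is a corner then no move is possible.

(ii) Write $x^+=\max(x,0)$. The function $a_w$ increases weakly in $p$,
decreases weakly in $q$, and changes by at most one at each step. Hence
$$
a_w(p,q)\geq a_w(p^*,q^*)-(p^*-p)^+-(q-q^*)^+
$$
for every essential cut $(p^*,q^*)$. Also $a_w(p,q)\geq(p-q)^+$ by
(\ref{content}), with equality if $A_w(p,q)$ or $B_w(p,q)$ is empty. If
neither is empty, take the essential cut reached in (i). Every move which
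raised $p$ or lowered $q$ increased $a_w$ by one, so the displayed
inequality is an equality for that cut. Thus $a_w$ is determined. It
determines $w$, because $w(p)>q$ if and only if $a_w(p,q)>a_w(p-1,q)$.

(iii) An essential cut has $w(p)>w(p+1)$, so $n$ divides $p$. By (i), the
cuts $(0,q)$ suffice to compute $\kappa(w)$. Let $M=\{w(i):i\leq0\}$. Then
$a_w(0,q)$ counts the elements of $M$ above $q$, and $b_w(0,q)$ counts the
integers outside $M$ which are at most $q$. So $(a,b)\in\kappa(w)$ if and
only if at least $b$ integers outside $M$ lie below the $a$-th largest
element of $M$.
\end{proof}

\section{The main result}\label{result}

\begin{definition}
A permutation $w\in\tS$ is \emph{affine vexillary} if $\tF_w=\tF_\kappa$
for some $n$-core $\kappa$.
\end{definition}

\begin{theorem}\label{main}
The following are equivalent for $w\in\tS$.
\begin{enumerate}
\item[(a)] $w$ is affine vexillary.
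\item[(b)] $\kappa(w)$ is an $n$-core and $\|\kappa(w)\|=\ell(w)$.
\item[(c)] $\kappa(w)$ is an $n$-core, and any two essential cuts $(p,q)$,
$(p',q')$ with $q-p\geq q'-p'$ satisfy
\begin{equation}\label{pair}
\ov{p'-p}+\ov{q-q'}<n.
\end{equation}
\end{enumerate}
When they hold, $\tF_w=\tF_{\kappa(w)}$.
\end{theorem}

Put $D=(q-p)-(q'-p')$. The left side of (\ref{pair}) is congruent to $D$
modulo $n$, so (\ref{pair}) is equivalent to $\ov{p'-p}\leq\ov{D}$.

\begin{definition}
Let $\kappa$ be an $n$-core whose corners have contents $t_1>\cdots>t_k$. A
\emph{flag} for $\kappa$ is a tuple $(p_1,\ldots,p_k)\in(\ZZ/n\ZZ)^k$ such
that
$$
\ov{p_j-p_i}\leq\ov{t_i-t_j}\qquad\text{for all }i<j.
$$
\end{definition}

\begin{theorem}\label{list}
For every $n$-core $\kappa$, the permutations $w\in\tS$ with
$\tF_w=\tF_\kappa$ are in bijection with the flags for $\kappa$. The
permutation with flag $(p_1,\ldots,p_k)$ is the unique one whose essential
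cuts are the translates of the cuts $(p_i,p_i+t_i)$, the size of the $i$-th
cut being the $i$-th corner of $\kappa$.
\end{theorem}

\noindent{\bf Remark.} The flag $p_i=0$ gives the Grassmannian permutation,
and the flag $p_i=-t_i$ gives the inverse of a Grassmannian permutation. If
$\kappa\neq\emptyset$ and all its hook lengths are less than $n$, there are
$n\prod_{i<k}(t_i-t_{i+1}+1)$ flags. They can be lifted to integers with
$0\leq p_{i+1}-p_i\leq t_i-t_{i+1}$, as in the classical description of
vexillary permutations \cite{Ma,Fu}. For larger cores the conditions on
nonconsecutive corners matter as well.

\begin{example}
The partition $(4,2,1,1)$ is a $5$-core with corners of contents $3,0,-3$.
The possible values of $(\ov{p_2-p_1},\ov{p_3-p_2})$ are
$$
(0,0),\ (0,1),\ (1,0),\ (2,3),\ (3,2),\ (3,3).
$$
So exactly $30$ elements of $\widetilde S_5$ give $\tF_{(4,2,1,1)}$. The
permutation of Example \ref{running} is the one with flag $(1,3,1)$.
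\end{example}

\begin{example}
Let $n=4$, $w=[3,0,5,2]=s_0s_2s_1s_3$, and $u=[-1,0,5,6]$. The permutation
$u$ is Grassmannian with core $(2,2)$. The codes of $w$, $w^{-1}$, $u$ and
$u^{-1}$ are all rearrangements of $(2,2,0,0)$, so the two extreme terms of
$\tF_w$ found in \cite{La1} coincide. But $\kappa(w)=(2,1)$ and
$\ell(w)=4$, so $w$ is not affine vexillary. In fact
$$
\tF_w=m_{22}+2m_{211}+4m_{1111}=\tF_{(2,2)}+\tF_{(3,1,1)},
$$
where the $m_\lambda$ are the monomial symmetric functions.
\end{example}

\begin{example}
Let $w=[n,\ldots,2,1]$. Its shape is $(n-1,\ldots,2,1)$, which has $\ell(w)$
boxes and a hook of length $2n-3\geq n$. So $w$ is not affine vexillary.
The Grassmannian permutation given by $u(i)=i+2n(2i-n-1)$, $1\leq i\leq n$,
has a decreasing subsequence of length $n$ at the positions $i-n(2i-n-1)$.
Distant translates of this subsequence show that every finite pattern of
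$w$ also occurs in $u$. Hence there is no $n\geq3$ for which the affine
vexillary permutations are described by avoidance of finite patterns.
\end{example}

The two theorems are proved in Sections \ref{algorithm}--\ref{existence}.
We first show that removing a layer from $w$ removes a row from
$\kappa(w)$, and deduce that (a) and (b) are equivalent. We then compare
the first layer with the later ones to obtain (c). Finally we put the
layers back, one at a time, to realize every flag.

\subsection{An algorithm for removing a layer}\label{algorithm}

An integer $x$ is a \emph{record} of $w$ if $w(i)<w(x)$ for all $i<x$. The
records form a nonempty union of classes. The largest value of $w$ on
$(-\infty,p]$ is taken at the last record which is at most $p$. Let $d(w)$
be the number of classes of non-records. We define a permutation
$\partial w$ as follows.

\begin{enumerate}
\item[\tt Step 1.] List the records of $w$ as
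$\cdots<x_0<x_1<x_2<\cdots$.
\item[\tt Step 2.] For each non-record $i$, move the entry $w(i)$ to
position $i-1$.
\item[\tt Step 3.] For each $j$, move the entry $w(x_j)$ to position
$x_{j+1}-1$.
\end{enumerate}

\begin{example}
Repeating the algorithm on the permutation of Example \ref{running} gives
the following permutations and shapes, and then the identity.
$$
\begin{array}{cccc}
[5,-2,4,2,6]&[-2,4,2,5,6]&[1,2,4,5,3]&[1,2,4,3,5]\\
(4,2,1,1)&(2,1,1)&(1,1)&(1)
\end{array}
$$
\end{example}

\begin{lemma}\label{layer}
Let $w\in\tS$.
\begin{enumerate}
\item[(i)] There is a reduced factorization $w=(\partial w)v$ with $v$
cyclically decreasing of length $d(w)$.
\item[(ii)] If $w=w'v$ with $v$ cyclically decreasing, $a\geq1$ and
$(a+1,b)\in\kappa(w)$, then $(a,b)\in\kappa(w')$.
\item[(iii)] For every cut,
\begin{equation}\label{shift}
a_{\partial w}(p-1,q)=\max\{a_w(p,q)-1,\,0\}.
\end{equation}
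Consequently $\kappa(\partial w)=\kappa(w)^-$.
\item[(iv)] If $(p,q)$ has size $(a,b)$ for $w$ and $a\geq2$, then
$(p-1,q)$ has size $(a-1,b)$ for $\partial w$. The latter cut is upper
(respectively lower) if and only if the former is.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v(x_j)=x_{j+1}-1$, and let $v(i)=i-1$ for the non-records $i$.
Then $v$ is cyclically decreasing and $w=(\partial w)v$. The inversions of
$v$ are the pairs $(x_j,i)$ with $x_j<i<x_{j+1}$. They are inversions of
$w$, and there are $d(w)$ of them up to translation.

(ii) A cyclically decreasing $v$ maps the set of integers $\leq p$ onto the
set of integers $\leq p-1$ together with one further integer. Therefore
\begin{equation}\label{one}
\{w'(i):i\leq p-1\}\text{ is }\{w(i):i\leq p\}
\text{ with one element removed.}
\end{equation}
So $a_{w'}(p-1,q)\geq a_w(p,q)-1$. By (\ref{content}) we also have
$b_{w'}(p-1,q)\geq b_w(p,q)$.

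(iii) When $w'=\partial w$, the element removed in (\ref{one}) is the value
at the last record $x_j\leq p$, which is the largest element of the set.
This proves (\ref{shift}). If $a_w(p,q)\geq1$, then (\ref{content}) gives
$b_{\partial w}(p-1,q)=b_w(p,q)$. The formula for the shape follows.

(iv) The five values of $a_w$ which appear in (\ref{upper}) are positive,
so by (\ref{shift}) each of them drops by exactly one.
\end{proof}

Put $\partial'w=(\partial(w^{-1}))^{-1}$. Applying Lemma \ref{layer} to
$w^{-1}$, we see that $\partial'$ removes a cyclically increasing factor
from the left of $w$ and deletes the first column of $\kappa(w)$. A cut
$(p,q)$ of size $(a,b)$ with $b\geq2$ becomes the cut $(p,q-1)$ of size
$(a,b-1)$, and the properties of being upper and lower are preserved.

\subsection{The cores which occur in $\tF_w$}

\begin{proposition}\label{hook}
Let $a,b\geq0$. There is a reduced factorization
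$w=y_1\cdots y_bv_1\cdots v_a$, with all $y_j$ cyclically increasing and
all $v_i$ cyclically decreasing, if and only if
$(a+1,b+1)\notin\kappa(w)$.
\end{proposition}

\begin{proof}
Suppose there is such a factorization and $(a+1,b+1)\in\kappa(w)$. Applying
Lemma \ref{layer}(ii) $a$ times gives $(1,b+1)\in\kappa(y_1\cdots y_b)$.
Applying it $b$ times to the inverse of $y_1\cdots y_b$ gives
$(1,1)\in\kappa(\id)$, which is false.

Conversely, suppose $(a+1,b+1)\notin\kappa(w)$. Apply $\partial$ to $w$
$a$ times and then $\partial'$ $b$ times. The result has empty shape, so it
is the identity. The layers removed form the required factorization.
\end{proof}

\begin{theorem}\label{base}
For every $w\in\tS$,
$$
\kappa(w)=\bigcap_{\nu\,:\,g_{w\nu}>0}\nu.
$$
\end{theorem}

\begin{proof}
Fix $a,b\geq0$ and consider the linear functional
$$
N(f)=\big\langle(1+e_1+\cdots+e_{n-1})^b(1+h_1+\cdots+h_{n-1})^a,
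\,f\big\rangle.
$$
By (F3) and Proposition \ref{hook}, $N(\tF_w)\geq0$, with equality if and
only if $(a+1,b+1)\in\kappa(w)$. By Lemma \ref{cuts}(iii), it follows that
$N(\tF_\nu)\geq0$, with equality if and only if $(a+1,b+1)\in\nu$. Now
apply $N$ to the expansion (F4), whose coefficients are nonnegative.
\end{proof}

We can now show that (a) and (b) of Theorem \ref{main} are equivalent. If
$\tF_w=\tF_\kappa$, then $\kappa(w)=\kappa$ by Theorem \ref{base}, and
$\ell(w)=\|\kappa\|$ by comparing degrees. Conversely, assume (b). Every
$\nu$ with $g_{w\nu}>0$ contains $\kappa(w)$ and satisfies
$\|\nu\|=\|\kappa(w)\|$. By (F1) it equals $\kappa(w)$. So $\tF_w$ is a
multiple of $\tF_{\kappa(w)}$, and the two are equal by (F2).

Condition (b) is unchanged when $w$ is replaced by $w^{-1}$. Hence the
inverse of an affine vexillary permutation is affine vexillary.

\subsection{The first layer}

By (\ref{content}), if $x$ is a record of $w$ then $(x,w(x)-1)$ is an upper
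cut of size $(1,w(x)-x)$. Every upper cut with $a_w=1$ is of this form. If
$A_w(p,q)$ is nonempty, its element $x$ of largest value is a record, and
$B_w(p,q)\subseteq B_w(x,w(x)-1)$. Therefore
\begin{equation}\label{top}
\kappa(w)_1=\max\{w(x)-x: x\text{ is a record of }w\}.
\end{equation}
A record which attains this maximum will be called a \emph{top record}.

\begin{lemma}\label{bound}
Let $w\neq\id$ and $\kappa=\kappa(w)$. Let $p$ be a top record, let
$q=w(p)-1$, and let $c$ be the number of classes which meet $B_w(p,q)$.
Then $c\leq d(w)$, and $(p,q-n)$ is an upper cut of size
$(n+1-c,\kappa_1-c)$. Moreover,
\begin{equation}\label{ineq}
\kappa_1\leq c+\kappa_{n+1-c}\leq d(w)+\kappa_{n+1-d(w)}.
\end{equation}
\end{lemma}

\begin{proof}
The set $B=B_w(p,q)$ has $\kappa_1$ elements, none of which is a record. So
$c\leq d(w)$. The elements of $B$ in any one class are consecutive members
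of that class, and
$$
B_w(p,q-n)=\{j\in B:j+n\in B\}.
$$
Hence $b_w(p,q-n)=\kappa_1-c$. Since $q-p=\kappa_1-1$, equation
(\ref{content}) gives $a_w(p,q-n)=n+1-c$. The cut is upper because
$w(p)>q-n$ and $w^{-1}(q-n+1)=p-n$. Its size shows that
$\kappa_1-c\leq\kappa_{n+1-c}$. The second inequality in (\ref{ineq}) holds
because $j\mapsto j+\kappa_{n+1-j}$ is strictly increasing for
$0\leq j\leq n$.
\end{proof}

\begin{lemma}\label{fit}
Let $w\neq\id$ be affine vexillary. Put $\kappa=\kappa(w)$ and
$z=n-\eta_1$.
\begin{enumerate}
\item[(i)] $d(w)=\eta_1$, and $\partial w$ and $\partial'w$ are affine
vexillary.
\item[(ii)] If $p$ is a top record and $q=w(p)-1$, then $B_w(p,q)$ meets
every class of non-records, and $(p,q-n)$ is an upper cut of size
$(z+1,\kappa_{z+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $w\neq\id$ be any permutation whose shape $\kappa$ is an
$n$-core. Comparing (\ref{ineq}) with Lemma \ref{core}, and using again
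that $j+\kappa_{n+1-j}$ is strictly increasing, we obtain
$\eta_1\leq c\leq d(w)$. By induction on the number of rows of $\kappa$,
$$
\ell(w)=d(w)+\ell(\partial w)\geq\eta_1+\|\kappa^-\|=\|\kappa\|.
$$
If $w$ is affine vexillary then equality holds. Thus $\eta_1=c=d(w)$ and
$\ell(\partial w)=\|\kappa^-\|$. So $\partial w$ satisfies (b), and (ii)
follows from Lemmas \ref{bound} and \ref{core}. The claim about
$\partial'w$ follows by passing to inverses.
\end{proof}

\subsection{The position of the essential cuts}

In this section we prove that (a) implies (c).

\begin{lemma}\label{corner}
If $w$ is affine vexillary, then the size of every essential cut is a
corner of $\kappa(w)$.
\end{lemma}

\begin{proof}
Let the cut have size $(a,b)$. Apply $\partial$ $a-1$ times and $\partial'$
$b-1$ times. By Lemmas \ref{layer} and \ref{fit}, we may assume that the
cut $(p,q)$ has size $(1,1)$, and we must show that $\kappa(w)$ is a single
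box. If it is not, then after replacing $w$ by $w^{-1}$ if necessary we
have $\kappa(w)_1\geq2$.

Here $q=p$, $A_w(p,q)=\{p\}$, $w(p)=p+1$ and $w(p+1)=p$. In particular
$p+1$ is not a record. By Lemma \ref{fit}(ii) and translation, some top
record $x$ satisfies $x\leq p$ and $w(x)>w(p+1)=q$. So $x\in A_w(p,q)$,
that is, $x=p$. Then $\kappa(w)_1=w(p)-p=1$, a contradiction.
\end{proof}

The next statement allows cuts which are not essential, because the
induction needs them.

\begin{proposition}\label{necessary}
Let $w$ be affine vexillary and $\kappa=\kappa(w)$. Let $(p,q)$ be an upper
cut whose size $(a,b)$ is the last box of a row of $\kappa$. Let $(p',q')$
be a lower cut whose size $(a',b')$ is the last box of a column of
$\kappa$. If $a\leq a'$ and $b\geq b'$, then (\ref{pair}) holds.
\end{proposition}

\begin{proof}
We use induction on
$$
D=(q-p)-(q'-p')=(a'-a)+(b-b')\geq0.
$$
Apply $\partial$ $a-1$ times and $\partial'$ $b'-1$ times. The hypotheses
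are preserved. Both cuts move by the same vector, so $p'-p$ and $q-q'$ do
not change. Thus we may assume $a=b'=1$. Then $p$ is a top record,
$q=w(p)-1$ and $b=\kappa_1$. Also $a'$ is the number of rows of $\kappa$,
and $B_w(p',q')=\{p'+1\}$ with $w(p'+1)=q'$. Put $z=n-\eta_1$.

\vspace{1mm}
{\bf Case 1.} $a'>z$. Then $\kappa_{z+1}\geq1$. By Lemma \ref{fit}(ii), the
cuts $(p,q-n)$ and $(p',q')$ satisfy the hypotheses of the proposition,
with $D-n$ in place of $D$. Replacing $q$ by $q-n$ does not affect
(\ref{pair}), so we are done by induction.

\vspace{1mm}
{\bf Case 2.} $a'\leq z$. Then $\kappa_{z+1}=0$, and Lemma \ref{core} gives
$\kappa_1=n-z$. Hence $D=a'+\kappa_1-2<n$. The integer $p'+1$ is not a
record, since $A_w(p',q')$ is nonempty. By Lemma \ref{fit}(ii), we may
translate $(p',q')$ so that $p'+1\in B_w(p,q)$. Now $p'-p$ and $q-q'$ are
nonnegative, and their sum is $D<n$. This proves (\ref{pair}).
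\end{proof}

Let $w$ be affine vexillary, and take two essential cuts with
$q-p\geq q'-p'$. By Lemma \ref{corner} their sizes $(a,b)$ and $(a',b')$
are corners, and $b-a\geq b'-a'$. Hence $a\leq a'$ and $b\geq b'$, and
Proposition \ref{necessary} applies. So (a) implies (c).

\begin{lemma}\label{hasflag}
Suppose $w$ satisfies \textup{(c)}. Then taking sizes is a bijection from
the essential cuts, up to translation, to the corners of $\kappa(w)$. If
$(p_i,q_i)$ corresponds to the corner of content $t_i$, then
$q_i=p_i+t_i$ and $(p_1,\ldots,p_k)$ is a flag for $\kappa(w)$.
\end{lemma}

\begin{proof}
Let $(p,q)$ and $(p',q')$ be essential cuts which are not translates of
each other, with $D=(q-p)-(q'-p')\geq0$. Translate the second so that
$p'-p=\ov{p'-p}$. By (\ref{pair}) this number is at most $\ov{D}\leq D$.
So $p\leq p'$ and $q\geq q'$, and therefore
$$
A_w(p,q)\subseteq A_w(p',q'),\qquad B_w(p,q)\supseteq B_w(p',q').
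$$
Both inclusions are strict. If $p<p'$, this is shown by the elements $p'$
and $p+1$. If $q>q'$, it is shown by $w^{-1}(q'+1)$ and $w^{-1}(q)$. Thus
the sizes of the essential cuts are pairwise incomparable in the
coordinatewise order. By Lemma \ref{cuts}(i) they are exactly the corners.
The other assertions restate (\ref{content}) and (\ref{pair}).
\end{proof}

\subsection{Proof of existence}\label{existence}

We begin by running the algorithm backwards.

\begin{lemma}\label{back}
Let $S=\{\cdots<y_0<y_1<\cdots\}$ be a union of $z\geq1$ classes of records
of $w'\in\tS$. Define
$$
w(y_j+1)=w'(y_{j+1}),\qquad w(i+1)=w'(i)\quad\text{for }i\notin S.
$$
Then $w\in\tS$, its records are the integers $y_j+1$, and $\partial w=w'$.
In particular $d(w)=n-z$.
\end{lemma}

\begin{proof}
The map $w$ is a bijection with $w(i+n)=w(i)+n$. Shifting all entries of
$w'$ to the right changes $\sum_{i=1}^n(w'(i)-i)$ by $-n$. Replacing each
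$w'(y_j)$ by $w'(y_{j+1})$ then changes it by $n$. So $w\in\tS$.

The values of $w$ on $(-\infty,y_{j+1}]$ are values of $w'$ on the same
interval. The largest of the latter is $w'(y_{j+1})=w(y_j+1)$. Hence
$y_j+1$ is the only record of $w$ in $(y_j,y_{j+1}]$. The algorithm of
Section \ref{algorithm} now returns $w'$.
\end{proof}

\begin{proposition}\label{exists}
Let $\kappa$ be an $n$-core with corners $(a_i,b_i)$ of contents
$t_1>\cdots>t_k$. Let $p_1,\ldots,p_k$ be integers representing a flag for
$\kappa$, and put $q_i=p_i+t_i$. Then there is an affine vexillary $w$ of
shape $\kappa$ for which each cut $(p_i,q_i)$ has size $(a_i,b_i)$.
\end{proposition}

\begin{proof}
We use induction on the number of rows. If $\kappa$ is empty, take $w=\id$.
Otherwise, the corners of $\kappa^-$ are the boxes $(a_i-1,b_i)$ with
$a_i\geq2$, and the corresponding integers $p_i-1$ form a flag for
$\kappa^-$. By induction there is an affine vexillary $w'$ of shape
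$\kappa^-$ for which $(p_i-1,q_i)$ has size $(a_i-1,b_i)$ whenever
$a_i\geq2$. By Lemmas \ref{cuts}(i) and \ref{hasflag}, these cuts and their
translates are all the essential cuts of $w'$.

Put $z=n-\eta_1$. By Lemma \ref{fit}(i), or trivially if $w'=\id$, the
permutation $w'$ has $n-\eta_2$ classes of records. This number is at least
$z$ by Lemma \ref{core}. Let $S$ be a union of $z$ of these classes, and
let $w$ be given by Lemma \ref{back}. Then
$$
\kappa(w)^-=\kappa^-,\qquad d(w)=\eta_1,\qquad
\ell(w)=\eta_1+\|\kappa^-\|=\|\kappa\|.
$$
By (\ref{shift}), the cut $(p_i,q_i)$ has size $(a_i,b_i)$ for $w$ whenever
$a_i\geq2$. Since $z+1\geq2$, inequality (\ref{ineq}) and Lemma \ref{core}
give
\begin{equation}\label{atmost}
\kappa(w)_1\leq\eta_1+\kappa_{z+1}=\kappa_1.
\end{equation}
We will choose $S$ so that $w(x)-x\geq\kappa_1$ for some record $x$ of $w$.
By (\ref{top}) this gives $\kappa(w)=\kappa$, and then $w$ is affine
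vexillary by (b). If the first row of $\kappa$ ends in a corner, we must
also arrange that $(p_1,q_1)$ has size $(1,\kappa_1)$.

\vspace{1mm}
{\bf Case I.} $\kappa_1=\kappa_2$. Then no corner lies in the first row.
Choose $S$ to contain a top record $y_1$ of $w'$. The record $x=y_0+1$ of
$w$ satisfies
$$
w(x)-x\geq w'(y_1)-y_1=\kappa_2=\kappa_1,
$$
as required.

\vspace{1mm}
{\bf Case II.} $\kappa_1>\kappa_2$. Then $(a_1,b_1)=(1,\kappa_1)$ and
$t_1=\kappa_1-1$. Put
$$
P=p_1-1,\qquad Q=q_1-n,\qquad A=A_{w'}(P,Q).
$$

We claim first that every element of $A$ is a record of $w'$. Suppose that
$y\in A$ is not, and take $x<y$ with $w'(x)>w'(y)$. Apply Lemma
\ref{cuts}(i) to the cut $(x,w'(y))$. We obtain an essential cut of $w'$
whose set $B_{w'}$ contains $y$. After changing the representative $p_i$,
this cut is $(p_i-1,q_i)$ for some $i\geq2$. Then $p_i-1<y\leq P$ and
$q_i\geq w'(y)>Q$. So $\varepsilon=p_1-p_i$ is positive, and
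$$
\varepsilon+(t_1-t_i)=q_1-q_i<n.
$$
It follows that $\ov{p_i-p_1}=n-\varepsilon>t_1-t_i=\ov{t_1-t_i}$. This
contradicts the definition of a flag.

We claim next that $|A|\geq z$. We have $Q-P=\kappa_1-n=\kappa_{z+1}-z$ by
Lemma \ref{core}. So by (\ref{content}) it is enough to show that
$b_{w'}(P,Q)\geq\kappa_{z+1}$. We may assume $\kappa_{z+1}\geq1$. Let
$(a_j,b_j)$ be the corner with $b_j=\kappa_{z+1}$. Then $a_j\geq z+1$, and
$$
t_j\leq\kappa_{z+1}-z-1=t_1-n.
$$
Choose the representative $p_j$ with $p_j-p_1=\ov{p_j-p_1}$. The flag
condition gives
$$
0\leq p_j-p_1\leq\ov{t_1-t_j}\leq t_1-t_j-n.
$$
Thus $p_j-1\geq P$ and $q_j\leq Q$. Hence $B_{w'}(P,Q)$ contains
$B_{w'}(p_j-1,q_j)$, which has $\kappa_{z+1}$ elements. This proves the
second claim.

The values of $w'$ increase along its records, so $A$ consists of
consecutive records. Choose consecutive records $y_1<\cdots<y_z$ in $A$.
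There are at least $z$ classes of records, so $y_z<y_1+n$. Let $S$ be the
union of the classes of $y_1,\ldots,y_z$. The element of $S$ after $y_z$ is
$y_1+n$. Hence the record $x=y_z+1$ of $w$ satisfies
$$
x\leq P+1=p_1,\qquad w(x)=w'(y_1)+n\geq Q+1+n=q_1+1.
$$
So $w(x)-x\geq t_1+1=\kappa_1$. By (\ref{top}) and (\ref{atmost}) equality
holds, which forces $x=p_1$ and $w(x)=q_1+1$. Therefore $(p_1,q_1)$ has
size $(1,\kappa_1)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{list}]
We have shown that (a) and (b) are equivalent, that they give
$\tF_w=\tF_{\kappa(w)}$, and that they imply (c).

Suppose $w$ satisfies (c). Lemma \ref{hasflag} attaches to it a flag for
$\kappa(w)$, and Proposition \ref{exists} produces an affine vexillary
$\widehat w$ from this flag. By Lemmas \ref{cuts}(i) and \ref{hasflag}, the
permutations $w$ and $\widehat w$ have the same essential cuts with the
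same sizes. So $w=\widehat w$ by Lemma \ref{cuts}(ii), and (c) implies (a).

If $\tF_w=\tF_\kappa$, then $\kappa(w)=\kappa$ and Lemma \ref{hasflag}
attaches to $w$ a flag for $\kappa$. This map is injective by Lemma
\ref{cuts}(ii) and surjective by Proposition \ref{exists}.
\end{proof}

\subsection{Cylindric Schur functions}

Lam proved that the cylindric (skew) Schur functions of period $n$ are
exactly the functions $\tF_y$ with $y\in\tS$ $321$-avoiding \cite{La1}.
Being $321$-avoiding is equivalent to having no decreasing subsequence of
length three \cite{Gr}. The lengths of the two first layers give the
following converse.

\begin{proposition}
Suppose that every integer takes part in an inversion of $w\in\tS$. Then
$\tF_w$ is a cylindric Schur function of period $n$ if and only if $w$ is
$321$-avoiding.
\end{proposition}

\begin{proof}
Let $w=w'v$ be reduced with $v$ cyclically decreasing. The non-records of
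$v$ are non-records of $w$, so $\ell(v)=d(v)\leq d(w)$. By Lemma
\ref{layer}(i) and (F3), $d(w)$ is therefore the largest $r<n$ with
$r\leq\ell(w)$ and $\langle e_1^{\ell(w)-r}h_r,\tF_w\rangle\neq0$. In the
same way $d(w^{-1})$ is the largest such $r$ with
$\langle e_rh_1^{\ell(w)-r},\tF_w\rangle\neq0$. So both numbers are
determined by $\tF_w$.

Now $d(w)$ counts the classes of right ends of inversions, and $d(w^{-1})$
counts the classes of left ends. A permutation is $321$-avoiding if and
only if no class is of both kinds. If $\tF_w=\tF_y$ with $y$
$321$-avoiding, then
$$
d(w)+d(w^{-1})=d(y)+d(y^{-1})\leq n.
$$
By hypothesis each of the $n$ classes is of at least one kind for $w$.
Hence none is of both kinds, and $w$ is $321$-avoiding. The other direction
is Lam's theorem.
\end{proof}

\end{document}
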